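\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{dmlcon}{Dynamical Mordell-Lang Conjecture}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\End}{\operatorname{End}}

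\begin{document}

\title[The dynamical Mordell-Lang conjecture for curves]{The dynamical Mordell-Lang conjecture for curves reduces to number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the dynamical Mordell-Lang conjecture for curves over $\Qb$ implies the same conjecture over $\C$, within any family of endomorphisms of quasiprojective varieties. We also prove it over function fields of characteristic $0$ when the height of the orbit tends to infinity and the curve contains finitely many critical periodic points.
\end{abstract}

\maketitle

\section{Introduction}
By the Skolem-Mahler-Lech theorem \cite{Lech}, the zeros of a linear recurrence sequence of complex numbers form a finite union of arithmetic progressions. Here and below, a single integer counts as a progression. Ghioca and Tucker conjectured that linearity plays no role in this statement.

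\begin{dmlcon}[\cite{GT}]
Let $f$ be an endomorphism of a complex quasiprojective variety $X$. For every $x\in X(\C)$ and every closed subvariety $V\subseteq X$, the return set $\{n\in\N\mid f^n(x)\in V\}$ is a finite union of arithmetic progressions.
\end{dmlcon}

Following \cite{Xsurvey,XYZ}, we say that $(X,f)$ has the \emph{DML(1) property} if this conclusion holds whenever $V$ is a curve. The definition makes sense over any algebraically closed field.

The conjecture is a theorem for \'etale maps \cite{BGT} and for endomorphisms of $\A^2$ \cite{Xplane,Xsurvey}. Split maps of products of curves are treated in \cite{XYZ,Zhang}. Yang and Zheng \cite{YZ1,YZ2} obtained the DML(1) property for some classes of regular endomorphisms of $\A^N$.

Several of these results were first proved over $\Qb$, and the passage to $\C$ has been made case by case. For lines in $\A^2$ under split polynomial maps \cite{GTZ}, and for birational endomorphisms of $\A^2$ \cite{Xbir}, it is done by specialization, using height estimates and information on periodic curves which are particular to these maps. For arbitrary endomorphisms of $\A^2$, it is done in \cite{Xsurvey} by going through the proof of \cite{Xplane} again with Moriwaki heights. To our knowledge, it was not known whether the algebraic case implies the complex case in general.

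\medskip

Our main result settles this problem for curves. There is no restriction on the dimension, and the maps need not be finite or dominant.

\begin{thmA}
Let $B$ be a variety over $\Qb$, let $\sX$ be a quasiprojective $B$-scheme, and let $f$ be a $B$-endomorphism of $\sX$. If the fiber $(\sX_b,f_b)$ has the DML(1) property over $\Qb$ for every $b\in B(\Qb)$, then it has the DML(1) property over $\C$ for every $b\in B(\C)$.

Moreover, the dynamical Mordell-Lang conjecture for curves holds over $\C$ if and only if it holds over $\Qb$.
\end{thmA}

For instance, the family of polynomial maps of degree at most $d$ shows that the DML(1) property for endomorphisms of $\A^N$ has only to be checked over $\Qb$, for each given $N$ and $d$. For $N=2$, this deduces the complex case from the statement of the main theorem of \cite{Xplane}.

Our method also gives an unconditional result. Call a periodic point \emph{critical} if $df$ fails to be injective on the Zariski tangent space at some point of its cycle.

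\begin{thmB}
Let $K$ be the function field of a curve over an algebraically closed field of characteristic $0$. Let $f$ be an endomorphism of a quasiprojective variety $X\subseteq\PP^N_{\overline K}$, and let $x\in X(\overline K)$. Let $C\subseteq X$ be an irreducible curve containing only finitely many critical periodic points. Then either $C$ is periodic, or the points of the orbit of $x$ which lie on $C$ have bounded height.

In particular, if the height of $f^n(x)$ tends to infinity, then $\{n\in\N\mid f^n(x)\in C\}$ is a finite union of arithmetic progressions.
\end{thmB}

The closest earlier result is due to Huang \cite{Huang}, who proved a gap principle for subvarieties with finitely many periodic points. We stress that we do not prove the conjecture for curves over $\Qb$. Our arguments do not cover subvarieties of higher dimension, or maps with points of indeterminacy.

\medskip

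Let us describe the proof of Theorem A. Suppose that an orbit meets a nonperiodic curve in infinitely many points. As in \cite{GTZ,Xbir}, we look for an algebraic specialization for which the orbit remains infinite and the curve remains nonperiodic. Each requirement excludes countably many closed sets of parameters, and these could a priori contain all algebraic parameters.

No canonical height is available for the first requirement. We use instead Siegel's theorem to show that the orbit has arbitrarily long cycles over finite fields, and we compare this with a $p$-adic bound for periods.

\begin{thm}\label{wandering}
Let $R$ be a finitely generated domain of characteristic $0$, with fraction field $K$. Let $f$ be an endomorphism of a quasiprojective $R$-scheme $X$, and let $x\in X(R)$. Assume that a geometrically integral curve in $X_K$ contains infinitely many points of the orbit of $x$. Then there is a homomorphism $b:R\to\Qb$ such that the orbit of $x_b$ under $f_b$ is infinite.
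\end{thm}

The second requirement turns out to follow from the first one.

\begin{thm}\label{lifting}
Let $f$ be an endomorphism of a quasiprojective scheme $X$ over $D=\Qb[[t]]$. Let $C\subseteq X$ be a closed subscheme, flat over $D$, whose two fibers are integral curves. Let $x\in X(D)$ be a point such that $f^n(x)\in C(D)$ for infinitely many $n$, and whose reduction modulo $t$ has an infinite orbit.

If the special fiber of $C$ is periodic, then $C$ is periodic.
\end{thm}

To prove this, we look at the first order in $t$ at which $f(C)$ differs from $C$. The difference defines an affine map of the normal bundle of the special fiber. We prove the conjecture for the zero section under such maps, and we bound the resulting period independently of the order considered.

\medskip

Section \ref{basics} collects the facts we need on integral points and on $p$-adic interpolation. Theorem \ref{wandering} is proved in Section \ref{secwandering}. Section \ref{secaffine} deals with affine maps of vector bundles, and Section \ref{seclifting} applies this to Theorem \ref{lifting}. Theorems A and B are proved in Sections \ref{secA} and \ref{secB}.

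\section{Notations and basics}\label{basics}

\subsection{The DML(1) property}
Curves in $X$ are always closed. An endomorphism of an $R$-scheme is always an $R$-morphism. We write $x_n=f^n(x)$. An irreducible curve $C$ is \emph{periodic} if $f^m(C)\subseteq C$ for some $m\geq1$.

\begin{defi}
Over an algebraically closed field, a quadruple $(X,f,x,C)$ is \emph{exceptional} if $C$ is an irreducible nonperiodic curve which contains infinitely many points of the orbit of $x$.
\end{defi}

\begin{lem}\label{geometric}
The pair $(X,f)$ has the DML(1) property if and only if no quadruple $(X,f,x,C)$ is exceptional.
\end{lem}

\begin{proof}
It is enough to consider infinite orbits and irreducible curves. If $f^m(C)\subseteq C$, the return set is stable under $n\mapsto n+m$, so it is a finite union of progressions. Conversely, if $x_{a+mn}\in C$ for all $n$, then $C\cap f^{-m}(C)$ is infinite, so $f^m(C)\subseteq C$.
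\end{proof}

We shall often replace $(f,x)$ by $(f^m,x_a)$. When the return set is infinite, we always choose for $a$ a return time whose class modulo $m$ contains infinitely many return times.

\subsection{Integral points on curves}
We use Siegel's theorem in the following two forms. See \cite{Lang60} and \cite[Chapter 8]{Lang83}, and also \cite{Mason} for function fields.

\begin{thm}\label{siegel}
Let $R$ be a domain of characteristic $0$. Let $\sU$ be a separated $R$-scheme of finite type whose generic fiber is a smooth geometrically connected curve with at least three geometric points at infinity.
\begin{enumerate}
\item If $R$ is finitely generated over $\Z$, then $\sU(R)$ is finite.
\item If $R$ is the ring of a smooth affine curve over an algebraically closed field, then $\sU(R)$ has bounded height.
\end{enumerate}
\end{thm}

\subsection{$p$-adic interpolation}
Let $O$ be the ring of integers of a finite extension of $\Q_p$, with uniformizer $\pi$ and residue field $\kappa$. A \emph{backward orbit} of a point $y$ under a map $F$ is an infinite sequence $y=y_0,y_{-1},y_{-2},\dots$ with $F(y_{-j-1})=y_{-j}$.

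\begin{pro}\label{padic}
Let $F$ be an endomorphism of a separated $O$-scheme $Y$ of finite type.
\begin{enumerate}
\item There is $M\geq1$ such that $F^M$ fixes every periodic point in $Y(O)$.
\item If $y\in Y(O)$ has a backward orbit in $Y(O)$, then for every closed subscheme $V$ the set $\{n\in\N\mid F^n(y)\in V(O)\}$ is a finite union of arithmetic progressions.
\end{enumerate}
\end{pro}

Statement (i) is known, see \cite{Fakhruddin,Whang}. Both statements follow from an approximate version of Poonen's interpolation theorem \cite{Poonen}, of the kind used in \cite{Huang}. We include the argument.

\begin{proof}
We may replace $F$ by an iterate; in (ii) we then treat each class of $n$ separately. So assume that $F$ fixes all periodic points of the finite set $Y(\kappa)$. The points considered in (i) and (ii) reduce to such a fixed point $\bar y$. In (ii), every term of the backward orbit has periodic reduction, hence also reduces to $\bar y$. It suffices to work with one $\bar y$ at a time.

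Embed a neighborhood of $\bar y$ in $\A^d_O$, with $\bar y$ at the origin. On the points reducing to $\bar y$, the map $F$ is given by power series in $O[[z_1,\dots,z_d]]$ with constant terms in $\pi O$. In the coordinates $w=z/\pi$, it is thus the restriction of a map $G:O^d\to O^d$ whose components lie in the ring $O\langle w\rangle$ of restricted power series and have degree at most $1$ modulo $\pi$. Every element of $\sO_{Y,\bar y}$ is likewise represented by an element of $O\langle w\rangle$.

The affine maps of $\kappa^d$ form a finite monoid, so after a further iteration $G\circ G\equiv G$ modulo $\pi$. Let $\Phi$ be the operator $h\mapsto h\circ G$. It belongs to the $\pi$-adically complete ring $\End_O(O\langle w\rangle)$, and $\Phi^2\equiv\Phi$ modulo $\pi$. Iterating $u\mapsto 3u^2-2u^3$ from $u=\Phi$ gives in the limit an idempotent $e\equiv\Phi$ modulo $\pi$ which commutes with $\Phi$. Put $\Psi=\Phi e+1-e$. Then $\Psi\equiv1$ modulo $\pi$, and
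\begin{equation}\label{split}
\Phi^n=\Psi^ne+\Phi^n(1-e),\qquad \Phi^n(1-e)\equiv0\pmod{\pi^n}.
\end{equation}
After replacing $F$ by $F^{p^s}$ with $s$ large, we have $\Psi\equiv1$ modulo $p^2$. For $h\in O\langle w\rangle$ and $w\in O^d$, the function
$$\theta(n)=\sum_{i\geq0}\binom{n}{i}\big((\Psi-1)^ieh\big)(w)$$
is then a power series in $n$ whose coefficients tend to $0$. By (\ref{split}), we have $h(G^n(w))\equiv\theta(n)$ modulo $\pi^n$.

Suppose that $w$ is periodic. Then every value of $\theta$ on $\Z_p$ is a limit of values $h(G^n(w))$, so $\theta$ takes finitely many values and is constant. The periodic sequence $h(G^n(w))$ therefore converges, so it is constant. Since $h$ is arbitrary, $G(w)=w$. This proves (i).

Suppose that $w=G^j(w_{-j})$ with $w_{-j}\in O^d$ for every $j$. Then
$$((1-e)h)(w)=(\Phi^j(1-e)h)(w_{-j})\in\pi^jO$$
for all $j$, so $((1-e)h)(w)=0$ for all $h$. Applying this to $\Phi^nh$, we get $h(G^n(w))=\theta(n)$ for all $n$. By Strassmann's theorem, $\theta$ is zero or has finitely many zeros in $\Z_p$. Taking for $h$ local equations of $V$, we obtain (ii).
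\end{proof}

\section{Specializations with an infinite orbit}\label{secwandering}
This section proves Theorem \ref{wandering}. The first step will be used again for Theorem B, so we begin in the following setting:
\begin{enumerate}
\item $R$ is a domain of characteristic $0$, finitely generated over $\Z$ or over a field, and $K=\Frac R$;
\item $f$ is an endomorphism of a quasiprojective $R$-scheme $X$, and $x\in X(R)$;
\item $C\subseteq X_K$ is a geometrically integral curve containing infinitely many points of the orbit of $x$.
\end{enumerate}

After inverting a nonzero element of $R$, we may assume that $R$ is normal and that the normalization of $C$ is the generic fiber of a finite morphism $\varphi:\sU\to X$. Let $\mathsf N$ be the infinite set of those $n$ for which $x_n$ is a smooth point of $C$. For $n\in\mathsf N$, the point $x_n$ has a unique lift $t_n\in\sU(K)$. Since $\varphi$ is finite and $R$ is normal, $t_n\in\sU(R)$. These sections are distinct.

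\begin{lem}\label{collision}
Assume that there is $M\geq1$ with the following property: for every closed point $y\in\Spec R$ at which the orbit of $x$ becomes finite, the length of its cycle divides $M$. Then, after inverting a nonzero element of $R$, there are three pairwise disjoint sections of $\sU$ which are disjoint from $t_n$ for all but finitely many $n\in\mathsf N$.
\end{lem}

\begin{proof}
Pick $a_1<a_2<a_3$ in $\mathsf N$. The orbit of $x$ is infinite, so we may shrink $\Spec R$ until the $t_{a_i}$ are pairwise disjoint and each $x_{a_i}$ is disjoint from $x_{a_i+M}$.

Let $n\in\mathsf N$ with $n>a_3$. If $t_n$ meets $t_{a_i}$, they meet over a closed point $y$. Then $x_n(y)=x_{a_i}(y)$, so $x_{a_i}(y)$ is periodic. By assumption it equals $x_{a_i+M}(y)$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wandering}]
Now all closed points of $\Spec R$ have finite residue field, so the orbit is finite at each of them. Lemma \ref{collision} and Theorem \ref{siegel} (i) show that
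\begin{equation}\label{long}
\text{the cycle lengths are unbounded on every nonempty open set of }\Spec R.
\end{equation}

By Noether normalization and generic freeness, we may localize $R$ and assume that it is free of finite rank $d$ over a subring
$$P=\Z[z_1,\dots,z_r][1/\delta],$$
where the $z_i$ are algebraically independent and $\delta\neq0$ is a polynomial. Choose $a_0\in\Z^r$ and a prime $p$ not dividing $\delta(a_0)$. The compositum of all extensions of $\Q_p$ of degree at most $d$ is a finite extension. Let $O$ be its ring of integers. Apply Proposition \ref{padic} (i) to $Y=X\times_{\Z}O$, and let $M$ be the resulting integer. Note that $M$ works simultaneously for all homomorphisms $R\to O$.

By (\ref{long}), there is a surjection $y:R\to\F_{\ell^s}$, with $\ell\neq p$, at which the cycle has length greater than $M$. We construct a specialization which is $O$-integral and reduces to $y$.

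By the Chinese remainder theorem, there is a monic $h\in\Z[T]$ of degree $s$ which is irreducible modulo $\ell$ and has a simple root modulo $p$. Then $A=\Z[T]/(h)$ is an order in a number field. We have $A/\ell A\simeq\F_{\ell^s}$, and Hensel's lemma gives an embedding $\iota:A\to\Z_p$. Choose $a\in A^r$ with
$$a\equiv(y(z_1),\dots,y(z_r))\pmod{\ell A},\qquad a\equiv a_0\pmod{pA}.$$
Put $A'=A[1/\delta(a)]$. Both $\iota$ and the reduction modulo $\ell$ extend to $A'$, and $z\mapsto a$ defines a homomorphism $P\to A'$.

The ring $R\otimes_PA'$ is free of rank $d$ over $A'$, and $y$ extends to it. Let $R'$ be its quotient by a minimal prime contained in the kernel of $y$. By freeness, this prime meets $A'$ in $(0)$. Hence $R'$ is integral over its subring $A'$, and $\Frac R'$ is a number field of degree at most $d$ over $\Frac A$. So $\iota$ extends to an embedding $R'\to O$.

Let $b$ be the homomorphism $R\to R'\subseteq\Qb$. If the orbit of $x_b\in X(R')$ were finite, its cycle would lie in $Y(O)$, and so would have length dividing $M$. The same would hold for its reduction at $y$, contrary to the choice of $y$.
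\end{proof}

\section{Affine maps of vector bundles over a curve}\label{secaffine}
In this section everything is defined over $\Qb$, and we are given:
\begin{enumerate}
\item a smooth irreducible curve $U$ and a morphism $g:U\to U$;
\item a vector bundle $N\to U$ and a morphism $G:N\to N$ of the form
$$G(u,y)=(g(u),A(u)y+\sigma(u)),$$
where $A:N\to g^*N$ is linear and $\sigma$ is a section of $g^*N$;
\item an orbit $p_n=(u_n,y_n)$ of $G$ with infinitely many points on the zero section.
\end{enumerate}
We write $G^m(u,y)=(g^m(u),A_m(u)y+\sigma_m(u))$.

\begin{pro}\label{affine}
There is $m\geq1$ such that $\sigma_m=0$.
\end{pro}

Skew-linear maps over $\PP^1$ were studied by Ghioca and Xie \cite{GX}, and when $U$ is rational the proposition is close to their results. We give a full proof, valid in any genus. The choice of a prime in Section \ref{deg2} goes back to \cite{BGKT}. The use of Siegel's theorem for the preimages of a curve in Section \ref{deg1} is an idea of \cite{Xplane}.

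By (iii), the points $p_n$ are distinct and infinitely many of the $u_n$ are distinct. So all the $u_n$ are distinct, and $g$ extends to a nonconstant endomorphism of the smooth completion $\overline U$.

\subsection{Reduction to the case $\det A\neq0$}
The generic kernels of the $A_i$ increase with $i$. So for $i\geq i_0$ they are all equal to the generic fiber of one subbundle $N'$. The identity $A_{i+1}=(g^*A_i)A$ shows that generically $N'=A^{-1}(g^*N')$. Hence $G$ induces an affine map of $N/N'$ whose linear part is generically invertible.

Suppose that the proposition holds for this map. Then $\sigma_m$ takes values in $N'$ for some $m$, and we may replace $m$ by a multiple with $m\geq i_0$. Choose $a$ such that $y_a=0$ and $y_{a+mn}=0$ for infinitely many $n$. All the $y_{a+mn}$ lie in $N'$, and $A_m$ vanishes on $N'$. Thus
$$y_{a+m(n+1)}=\sigma_m(u_{a+mn})$$
for all $n\geq 0$. So $\sigma_m$ has infinitely many zeros, and $\sigma_m=0$.

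\smallskip

From now on we assume $\det A\neq0$. After dropping finitely many terms of the orbit, we have $\det A(u_n)\neq0$ for all $n$. Choose a number field and a finite set $S$ of places such that $U$ has a smooth separated model $\sU$, with geometrically integral fibers, over the ring $O_S$ of $S$-integers. We take $S$ so large that $g$, $N$, $G$ and $p_0$ extend over $O_S$. We may enlarge the field and $S$ freely.

\begin{lem}\label{backward}
There are $n\geq0$ and a finite place $v\notin S$ such that $p_n$ has a backward orbit in $N(O_v)$, where $O_v$ is the completion of $O_S$ at $v$.
\end{lem}

The lemma implies Proposition \ref{affine}. Indeed, by Proposition \ref{padic} (ii), the infinite set $\{n\mid y_n=0\}$ then contains a progression $a+m\N$ with $m\geq1$. So $\sigma_m$ vanishes at all the points $u_{a+mn}$.

\subsection{Proof of Lemma \ref{backward} when $\deg g\geq2$}\label{deg2}
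The curve $\overline U$ has genus at most $1$, and $g$ has infinitely many periodic cycles. Only finitely many of them contain a point outside $U$, a critical point of $g$, or a zero of $\det A$. Let $Z$ be a finite union of other cycles with $\#Z\geq3$. We may assume that $Z\subseteq\sU(O_S)$, and that $g$ is \'etale and $A$ is invertible along these sections. Then $G$ is \'etale at every point of $N$ above them.

By Theorem \ref{siegel} (i), some $u_n$ meets $Z$ modulo a place $v\notin S$. The same holds for all larger $n$, so we may assume that $p_n$ is periodic modulo $v$. The map $G$ is \'etale along this cycle. By Hensel's lemma, every $O_v$-point which reduces to the cycle has a preimage which reduces to the cycle. This gives the backward orbit. \qed

\subsection{Proof of Lemma \ref{backward} when $\deg g=1$}\label{deg1}
Now $g$ is an automorphism of $\overline U$ with $g(U)\subseteq U$, so it permutes the finite set $\overline U\setminus U$. We may assume that it is an automorphism of $\sU$. The map $G$ is birational, and is an isomorphism above the locus where $A$ is invertible. For $j\geq0$, set
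$$\psi_j(u)=G^{-j}(u,0).$$
This is a rational section of $(g^{-j})^*N$. Let $P_j\subseteq U(\Qb)$ be its set of poles. Since $\psi_j=G\circ\psi_{j+1}$, we have $P_j\subseteq P_{j+1}$.

If $n\geq j$ and $y_n=0$, then $u_n\notin P_j$ and $\psi_j(u_n)=p_{n-j}$. So the image of $\psi_j$ contains infinitely many points of $N(O_S)$. This image is a closed curve in $N$, isomorphic to $U\setminus P_j$. Theorem \ref{siegel} (i) gives $\#P_j\leq2$. Hence there is $j_0$ such that $P_j\subseteq P_{j_0}$ for all $j$.

Fix $n\geq j_0$ with $y_n=0$. Choose $v\notin S$ such that the reduction $\bar u_n$ of $u_n$ is not in the closure of $P_{j_0}$, and such that $\det A$ is not identically zero on the fiber $\sU_v$. The generic point of $\sU_v$ is fixed by $g$, and $G$ is an isomorphism above it. So no $\psi_j$ has a pole along $\sU_v$. No horizontal pole of $\psi_j$ passes through $\bar u_n$ either. As $\sU$ is normal, every $\psi_j$ is regular at $\bar u_n$. The points $\psi_j(u_n)\in N(O_v)$ form a backward orbit of $p_n$. \qed

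\section{Lifting the periodicity of a curve}\label{seclifting}
We turn to Theorem \ref{lifting}. Put $k=\Qb$, and denote special fibers by the index $0$. After replacing $(f,x)$ by some $(f^m,x_a)$, the situation is as follows:
\begin{enumerate}
\item $C$ is flat over $D=k[[t]]$, with integral fibers, and $f(C_0)\subseteq C_0$;
\item $x\in C(D)$, and $x_n\in C(D)$ for infinitely many $n$;
\item the reductions $u_n\in C_0(k)$ of the $x_n$ are distinct.
\end{enumerate}
Let $g$ be the restriction of $f$ to $C_0$, and let $I$ be the ideal sheaf of $C$. By flatness, $\sN=I/(I^2+tI)$ is the conormal sheaf of $C_0$ in $X_0$. The map $f$ induces a homomorphism $\alpha:g^*\sN\to\sN$.

\subsection{Choice of an iterate}
Let $\tau=g^*$ act on the function field $k(C_0)$, and let $E$ be the direct limit of $k(C_0)$ under $\tau$. Then $\tau$ is an automorphism of the field $E$. For every $m\geq1$, the fixed field of $\tau^m$ is $k$. Indeed, a fixed element lies in $k(C_0)$, and it is constant on an infinite orbit of $g^m$.

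Choose a basis $h_1,\dots,h_s$ of the generic fiber of $\sN$, and write $\alpha(h_i)=\sum_ja_{ij}h_j$. Put $A=(a_{ij})$, and define a $k$-linear operator
$$T:E^s\to E^s,\qquad T(w)=\tau^{-1}(Aw).$$
We have $T^m(w)=\tau^{-m}(A_mw)$, where $A_m=\tau^{m-1}(A)\cdots\tau(A)A$. So replacing $f$ by $f^m$ leaves $E$ unchanged and replaces $T$ by $T^m$.

\begin{lem}\label{periods}
There is $M\geq1$ such that $T^M$ fixes every $T$-periodic vector.
\end{lem}

\begin{proof}
It suffices to show that the $k$-vector space of periodic vectors has finite dimension. Choose a maximal family $w_1,\dots,w_r$ of periodic vectors which are linearly independent over $E$. Any periodic vector is $w=\sum c_iw_i$ with $c_i\in E$. If $m$ is a common period of $w$ and the $w_i$, then
$$\sum\tau^m(c_i)\,\tau^m(w_i)=\tau^m(w)=A_mw=\sum c_i\,\tau^m(w_i).$$
The vectors $\tau^m(w_i)$ are independent over $E$. So $\tau^m(c_i)=c_i$, and $c_i\in k$.
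\end{proof}

We replace $(f,x)$ by a suitable $(f^M,x_a)$. Properties (i)--(iii) are preserved, and now
\begin{equation}\label{fixed}
\text{every $T$-periodic vector is fixed by $T$.}
\end{equation}

\subsection{Proof of Theorem \ref{lifting}}
We show that $f(C)\subseteq C$. Suppose first that $f^*I\subseteq I+(t^c)$ for all $c$. By Krull's intersection theorem, the ideal $f^*I\cdot\sO_C$ vanishes at the points of $C_0$. Since $C$ is integral, it vanishes everywhere, and we are done.

Otherwise, let $c\geq1$ be the largest integer with $f^*I\subseteq I+(t^c)$. For a local section $h$ of $I$, write
$$f^*h=h'+t^ch'',\qquad h'\in I.$$
By flatness, $h''$ is unique modulo $I$, and $h'$ is unique modulo $t^cI$. The class of $h'$ in $\sN$ is $\alpha(h)$. Sending $h$ to the restriction of $h''$ to $C_0$ defines a homomorphism
$$\sigma:g^*\sN\to\sO_{C_0}.$$
The maximality of $c$ means that $\sigma\neq0$.

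The subscheme defined by $I+(t^c)$ is $f$-invariant, and $x\in C(D)$. Hence $h(x_n)\in t^cD$ for every $h$ in the stalk of $I$ at $u_n$. We obtain linear forms
$$y_n:\sN\otimes k(u_n)\to k,\qquad y_n(h)=t^{-c}h(x_n)\bmod t.$$
They satisfy
\begin{equation}\label{recursion}
y_{n+1}(h)=y_n(\alpha(h))+\sigma(h)(u_n),
\end{equation}
and $y_n=0$ whenever $x_n\in C(D)$.

Let $U$ be the normalization of $C_0$, to which $g$ lifts. The pullback of $\sN$ to $U$, modulo torsion, is locally free. Let $N\to U$ be the bundle of linear forms on it. The maps $\alpha$ and $\sigma$ send torsion to torsion, so formula (\ref{recursion}) defines a morphism $G:N\to N$ as in Section \ref{secaffine}. For large $n$, the curve $C_0$ is smooth and $\sN$ is locally free at $u_n$. For these $n$, the points $(u_n,y_n)$ form an orbit of $G$, with infinitely many points on the zero section. By Proposition \ref{affine}, we have $\sigma_m=0$ for some $m\geq1$.

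In the coordinates $h_1,\dots,h_s$, the linear part of $G$ is the matrix $A$. The $\sigma_i$ become vectors in $E^s$, with
$$\sigma_1=\sigma,\qquad\sigma_{i+1}=\tau^i(A)\sigma_i+\tau^i(\sigma).$$
Put $w=\tau^{-1}(\sigma)$. By induction, $\tau^{-i}(\sigma_i)=(1+T+\dots+T^{i-1})w$. Therefore
$$(1+T+\dots+T^{m-1})w=0.$$
Applying $T-1$ gives $T^mw=w$. By (\ref{fixed}) we have $Tw=w$, so $mw=0$. Thus $\sigma$ is zero at the generic point of the integral curve $C_0$, and hence $\sigma=0$. This is a contradiction. \qed

\section{Proof of Theorem A}\label{secA}
We prove the following more precise statement.

\begin{thm}\label{specialization}
Let $R$ be a finitely generated domain of characteristic $0$, with fraction field $K$. Let $f$ be an endomorphism of a quasiprojective $R$-scheme $X$, and let $x\in X(R)$. Let $C\subseteq X$ be a closed subscheme whose generic fiber is a geometrically integral curve.

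If $(X,f,x,C)$ is exceptional over $\overline K$, then $(X_b,f_b,x_b,C_b)$ is exceptional for a Zariski dense set of homomorphisms $b:R\to\Qb$.
\end{thm}

\begin{proof}
Since we may invert any nonzero element of $R$, it suffices to find one such $b$. We may assume that $R\otimes\Q$ is smooth over $\Q$, that $C$ is flat over $R$, and that its fibers are geometrically integral curves.

By Theorem \ref{wandering}, there is $b:R\to\Qb$ such that the orbit of $x_b$ is infinite. Its points are distinct, so infinitely many of them lie on $C_b$. It remains to see that $C_b$ is not periodic.

Choose $z_1,\dots,z_r\in R$ whose differentials form a basis of the cotangent space of $\Spec(R\otimes\Qb)$ at $b$. They form a transcendence basis of $K$, and the completed local ring at $b$ is the power series ring over $\Qb$ in the $z_i-b(z_i)$. Substitute for these variables $r$ elements of $t\Qb[[t]]$ which are algebraically independent over $\Qb$. This gives a homomorphism $R\to D=\Qb[[t]]$ lifting $b$. Its kernel meets $\Z[z_1,\dots,z_r]$ in $(0)$, so it is injective.

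If $C_b$ were periodic, Theorem \ref{lifting} applied after base change to $D$ would show that $C$ is periodic over $\Frac D$. It would then be periodic over $K$, contrary to the assumption.
\end{proof}

\begin{proof}[Proof of Theorem A]
Suppose that the fiber at $\beta\in B(\C)$ does not have the DML(1) property. By Lemma \ref{geometric}, it carries an exceptional quadruple. Let $F\subseteq\Qb$ be a number field over which $B$, $\sX$ and $f$ are defined.

Choose a finitely generated ring $R\subseteq\C$ over which the quadruple has a model $(X,f,x,C)$ as in Theorem \ref{specialization}. We take $R$ so large that $F\subseteq R\otimes\Q$, that $\beta$ extends to an $F$-morphism $\Spec(R\otimes\Q)\to B$, and that over $R\otimes\Q$ the pair $(X,f)$ is the pullback of the family.

Theorem \ref{specialization} gives an exceptional specialization $b$. After composing $b$ with an automorphism of $\Qb$, we may assume that it is $F$-linear. Then $(X_b,f_b)$ is the fiber of the family at a point of $B(\Qb)$, and it does not have the DML(1) property. This proves the first assertion.

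For the second one, start from any exceptional quadruple on a complex variety and spread it out over some $R$. After shrinking $\Spec R$, the geometric fibers of $X$ are varieties. So Theorem \ref{specialization} gives an exceptional quadruple on a variety over $\Qb$. Conversely, an exceptional quadruple over $\Qb$ remains exceptional over $\C$.
\end{proof}

\section{Proof of Theorem B}\label{secB}
Let $k$ be an algebraically closed field of characteristic $0$. We first describe what happens at a place where the orbit becomes finite. Put $D=k[[t]]$ and $L=k((t))$.

\begin{lem}\label{converge}
Let $f$ be an endomorphism of a quasiprojective $D$-scheme $X$, and let $x\in X(D)$ be a point whose reduction has a finite orbit. Let $C\subseteq X_L$ be a nonperiodic integral curve containing infinitely many points of the orbit of $x$. Then there are $a\geq0$ and $m\geq1$ such that $x_{a+mn}$ converges $t$-adically to a periodic point $Q\in X(D)$ lying on $C$.
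\end{lem}

\begin{proof}
After replacing $(f,x)$ by some $(f^m,x_a)$, the reduction of $x$ is fixed. Let $(\sO,\mathfrak m)$ be the local ring of $X$ at this point. After a second such replacement, the nonzero eigenvalues of $f^*$ on $\mathfrak m/\mathfrak m^2$ generate a torsion free group $\Gamma\subseteq k^*$. For every $j$, the eigenvalues of $f^*$ on the finite dimensional $k$-vector space $\sO/\mathfrak m^j$ then lie in $\Gamma\cup\{0\}$.

Let $h\in\sO$. The class of $h(x_n)$ modulo $t^j$ is a linear function of the class of $(f^*)^nh$ modulo $\mathfrak m^j$. So each coefficient of the series $h(x_n)$ is a linear recurrence sequence in $n$, with characteristic roots in $\Gamma\cup\{0\}$. As $\Gamma$ is torsion free, the Skolem-Mahler-Lech theorem shows that this coefficient is either zero for all large $n$, or nonzero for all large $n$. Thus either $h(x_n)\to0$, or the order of $h(x_n)$ is finite and constant for large $n$.

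It follows that
$$\mathfrak p=\{h\in\sO\mid h(x_n)\to0\}$$
is a prime ideal, and that it contains the ideal of the closure of $C$. Moreover $t\notin\mathfrak p$ and $(f^*)^{-1}\mathfrak p=\mathfrak p$. So $\mathfrak p$ defines a scheme point $\xi\in C$ with $f(\xi)=\xi$. Since $C$ is not periodic, $\xi$ is a closed point.

For $h\in\sO$, let $P$ be the minimal polynomial of $h(\xi)$ over $L$. Then $P(h(x_n))\to0$. Since $L$ is complete, a root of $P$ outside $L$ is at positive distance from $L$. So $P$ has degree $1$, and $h(x_n)\to h(\xi)\in D$. Hence $x_n$ converges to a fixed point $Q\in X(D)$ whose generic point is $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem B]
We may assume that $(X,f,x,C)$ is exceptional. We may also replace $K$ by a finite extension. So we are in the setting of Section \ref{secwandering}, where $R$ is the ring of a smooth affine curve over the constant field $k$, and we keep the notations $\sU$ and $t_n$. By Theorem \ref{siegel} (ii), it suffices to find, after shrinking $\Spec R$, three pairwise disjoint sections of $\sU$ which are disjoint from all but finitely many $t_n$.

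\smallskip

Suppose first that $C$ contains finitely many periodic points, and let $M$ be a common period. Since $C$ is not periodic, each iterate of $f$ fixes only finitely many points of $C$. So $C$ acquires no new periodic point over any extension of $\overline K$.

Let $y\in\Spec R$ be a closed point at which the orbit becomes finite. By Lemma \ref{converge}, applied over the completion of $R$ at $y$, the cycle at $y$ is the reduction of a cycle which meets $C$. So its length divides $M$. Lemma \ref{collision} gives the three sections.

\smallskip

Suppose now that $C$ contains infinitely many periodic points. Choose three of them, $Q_1,Q_2,Q_3$, which are noncritical and smooth on $C$. After extending $K$ and shrinking $\Spec R$, they lift to pairwise disjoint sections of $\sU$, and $f$ is unramified along their cycles in $X(R)$.

Assume that some $x_n$ meets some $Q_i$ over a closed point $y$, and identify the completion of $R$ at $y$ with $D$. By Lemma \ref{converge}, a subsequence $x_{a+mj}$ converges. For large $j$, let $e_j\geq1$ be the largest integer such that
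$$x_{a+mj}\equiv x_{a+m(j+1)}\pmod{t^{e_j}}.$$
It is finite because the orbit is infinite, and $e_j\to\infty$. On the other hand, $f$ is unramified along the reduced cycle. So two points with the same reduction on this cycle are congruent modulo $t^e$ if and only if their images are. Hence $e_j$ is constant for large $j$, which is a contradiction. Thus no $t_n$ meets the lifts of the $Q_i$, and the first assertion is proved.

\smallskip

If the height of $x_n$ tends to infinity, it follows that $C$ is periodic or that the return set is finite. In both cases the return set is a finite union of arithmetic progressions.
\end{proof}

\end{document}
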